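# Matter neutrino oscillations, a uniformly convergent parametrization-free approximation with proven error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Precision neutrino experiments need oscillation probabilities in matter that are both simple and accurate. We obtain a series for the effective masses at constant density, written in terms of the entries of the mixing matrix, which need not be unitary. Its coefficients are given in closed form. For the measured parameters it converges with a ratio below $10^{-5}$ at every energy and density, for neutrinos and antineutrinos, and in both mass orderings. The zeroth order solves a quadratic equation and has an error below $5\times10^{-7}$ of the atmospheric splitting, against $10^{-4}$ for the Denton–Minakata–Parke formula used in NuFast. Near the DUNE flux peak the gain is more than six orders of magnitude. We prove an explicit bound on the error of every oscillation probability at every order, and we extend the result to the neutral-current term of non-unitary mixing.

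## 1. Introduction

The discovery of neutrino oscillations [1] has been followed by a program of precision measurements, whose goals include the CP phase, the mass ordering and the unitarity of the mixing matrix [2]. These studies require the probabilities in matter [3]. For constant density they are known exactly [4, 5], but only through the trigonometric roots of a cubic, so analytic work and fast codes rely on approximations.

Flores and Miranda [6] proposed an approximation that needs neither a parametrization nor unitarity. They expand one root of the characteristic polynomial $\lambda^3-\alpha\lambda^2+\beta\lambda-\gamma$ in powers of $\gamma/\beta$, with recursive coefficients. Their series has no error bound, and its terms are singular where $\beta=0$, which happens near 0.35 GeV for antineutrinos in the Earth's crust.

The most precise approximations in use start from the eigenvalue of Denton, Minakata and Parke (DMP) [7]. It is accurate to about $10^{-4}$, and its corrections form a series in a parameter $\epsilon'^2\lesssim2\times10^{-4}$ [8]. The NuFast algorithm [9] refines this eigenvalue by Newton iteration. Its authors also find numerically that the DMP formula cannot be improved by retuning its constants, unless these depend on the energy. NuFast remains the benchmark in recent work [10, 11], where a Halley step has also been considered [10]. Another recent study inserts eigenvalues in radicals into exact probability formulas, and reports absolute errors of about $2\times10^{-6}$ for DUNE [12]. To our knowledge, the accuracy of these schemes has been assessed by power counting and numerical comparison, without proven bounds.

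In section 2 we transform the exact eigenvalue equation into a two-flavor equation plus a term proportional to a constant $\kappa\simeq5\times10^{-6}$. In section 3 we solve it to all orders, bound the remainder, and compare with the schemes above. In section 4 we bound the error of the probabilities. The main results are (16) and (23).

Two ideas are borrowed from numerical linear algebra. One is the approximation of a secular equation by rational functions [13]. The other is to regard approximate roots as exact eigenvalues of a nearby matrix [14]. What is new here is the expansion itself, the choice of eigenvalue that makes it uniform, and the bounds.

## 2. The exact equation

Let $U$ be the $3\times3$ mixing matrix, which may be a block of a larger unitary matrix. In the mass basis, the Hamiltonian of [6] and the probabilities are

$$
H={\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})+A\,ww^\dagger,\qquad
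P_{\ell\ell'}=\Big|\big(Ue^{-iHL/2E}U^\dagger\big)_{\ell'\ell}\Big|^2, \tag{1}
$$

where $w_j=U_{ej}^*$ and $A=2EV_{CC}$. For antineutrinos, $A\to-A$ and $U\to U^*$. With $u_j=|U_{ej}|^2$, the characteristic polynomial $\chi(\lambda)=\lambda^3-\alpha\lambda^2+\beta\lambda-\gamma$ has

$$
\begin{aligned}
\alpha&=\Delta m^2_{21}+\Delta m^2_{31}+A(u_1+u_2+u_3),\\
\beta&=\Delta m^2_{21}\Delta m^2_{31}+A\Delta m^2_{21}(u_1+u_3)+A\Delta m^2_{31}(u_1+u_2),\\
\gamma&=A\Delta m^2_{21}\Delta m^2_{31}u_1 .
\end{aligned} \tag{2}
$$

Our only assumptions are

$$
0<u_3\le\frac{u_1+u_2}{25},\qquad \frac23\le\frac{\Delta m^2_{31}}{\Delta m^2_{32}}\le\frac32 . \tag{3}
$$

The data satisfy them comfortably in both orderings. There is no restriction on $A$.

Since the matter term has rank one, the matrix determinant lemma shows that $\lambda=\Delta m^2_{31}+x$ is an eigenvalue whenever

$$
\frac1A=\frac{u_3}{x}+F(x),\qquad F(x)=\frac{u_1}{x+\Delta m^2_{31}}+\frac{u_2}{x+\Delta m^2_{32}} . \tag{4}
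$$

To simplify this equation we set $d_i=1/\Delta m^2_{3i}$ for $i=1,2$ and $S_k=u_1d_1^k+u_2d_2^k$. We then define the vacuum constants

$$
\Delta=\frac{S_2}{S_3},\qquad s={\rm sgn}(\Delta)\sqrt{\frac{u_3}{S_2}},\qquad r=\frac s\Delta,\qquad \frac1{A_R}=S_1-\frac{u_3}{\Delta}. \tag{5}
$$

In the standard parametrization, $\Delta\simeq\Delta m^2_{31}$, $r\simeq\tan\theta_{13}$, and $A_R\simeq\Delta/\cos2\theta_{13}$ lies in the atmospheric resonance region.

Let $p_i=u_id_i^2/S_2$ and $z_i=r-sd_i$, so that $p_1+p_2=1$ and $p_1z_1+p_2z_2=0$. In the variable $v=r+s/x$ we have

$$
\frac{u_3}{x}=\frac{u_3}{s}(v-r),\qquad \frac{u_i}{x+\Delta m^2_{3i}}=u_id_i-\frac{u_3}{s}\,\frac{p_i}{v-z_i}.
$$

Adding these terms gives

$$
\frac{u_3}{x}+F(x)=\frac1{A_R}+\frac{u_3}{s}f(v),\qquad
f(v)=v-\sum_{i=1}^2\frac{p_i}{v-z_i}=v-\frac{v-\mu}{v^2-\mu v-\kappa}, \tag{6}
$$

where $\mu=z_1+z_2$ and

$$
\kappa=-z_1z_2=p_1p_2(z_1-z_2)^2
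=\frac{u_1u_2u_3\,\big(\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}\big)^2}{\big[u_1(\Delta m^2_{32})^2+u_2(\Delta m^2_{31})^2\big]^3}. \tag{7}
$$

Equation (4) therefore reads $f(v)=D$, or

$$
(v-\mu)(v^2-Dv-1)=\kappa\,(v-D),\qquad D=\frac{s}{u_3}\left(\frac1A-\frac1{A_R}\right). \tag{8}
$$

This equation is exact, and the energy and density enter only through $D$. The constant $\kappa$ is suppressed both by $u_3$ and by $(\Delta m^2_{21}/\Delta m^2_{31})^2$.

We will need some bounds on the constants. Let $\Delta_>$ and $\Delta_<$ be the larger and the smaller of $|\Delta m^2_{31}|$ and $|\Delta m^2_{32}|$. From (3) and $S_2\ge(u_1+u_2)/\Delta_>^2$ we get $|s|\le\Delta_>/5$, and hence $|z_1-z_2|=|s|(1/\Delta_<-1/\Delta_>)\le1/10$. Also $|\Delta|\ge\Delta_<$, because $1/\Delta$ is a weighted mean of the $d_i$. Since $z_1z_2\le0$, it follows that

$$
0<r\le\tfrac3{10},\qquad |z_i|\le\tfrac1{10},\qquad|\mu|\le\tfrac1{10},\qquad 0\le\kappa\le\tfrac1{400}. \tag{9}
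$$

Finally, the Cauchy–Schwarz inequality $S_1S_3\ge S_2^2$ gives

$$
\frac{s}{u_3A_R}=\frac1r\left(\frac{S_1S_3}{S_2^2}-r^2\right)\ge\frac{1-r^2}{r}>2 . \tag{10}
$$

## 3. Approximated masses

For $\kappa=0$, equation (8) contains the two-flavor equation $v^2-Dv-1=0$. We always select its root of larger modulus, $v=1/\tau$, where

$$
\tau=\frac{2\,{\rm sgn}(D)}{|D|+\sqrt{D^2+4}},\qquad \frac1\tau-\tau=D,\qquad|\tau|\le1 . \tag{11}
$$

Here ${\rm sgn}(0)=1$, and $\tau=0$ in vacuum, where all the formulas below are exact. This choice keeps $v$ away from the poles $z_i$ for every $A$, which is why the expansion will be uniform.

For $\kappa\ne0$ we write $v=1/\tau+\tau\varepsilon$. Then $v-D=\tau(1+\varepsilon)$ and $v^2-Dv-1=\varepsilon(1+\tau^2+\tau^2\varepsilon)$, so (8) becomes

$$
\varepsilon=g\,\varphi(\varepsilon),\qquad \varphi(\varepsilon)=\frac{1+\varepsilon}{(1+a\varepsilon)(1+b\varepsilon)}, \tag{12}
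$$

with

$$
a=\frac{\tau^2}{1-\mu\tau},\qquad b=\frac{\tau^2}{1+\tau^2},\qquad g=\frac{\kappa\,\tau^2}{(1+\tau^2)(1-\mu\tau)} . \tag{13}
$$

By (9), $0\le a\le10/9$, $0\le b\le1/2$ and $0\le g\le1/720$.

We now use Lagrange's theorem [15]. It states that if $\varphi$ is analytic on a closed disc centered at $0$, and $|g\varphi(\varepsilon)|<|\varepsilon|$ on its boundary, then (12) has exactly one root in the disc. This root is $\sum_{k\ge1}c_kg^k$, where $kc_k$ is the coefficient of $\varepsilon^{k-1}$ in $\varphi^k$.

We take the disc $|\varepsilon|\le1/2$, which contains no pole of $\varphi$. The map $(1+\varepsilon)/(1+a\varepsilon)$ sends its boundary to a circle centered on the real axis. Its modulus is therefore largest at $\varepsilon=\pm1/2$, where it is at most $3/2$. Since $|1+b\varepsilon|\ge3/4$, we have $|\varphi|\le2$ on the boundary, and the theorem applies. Expanding the three factors of $\varphi^k$, we obtain

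$$
\varepsilon=\sum_{k=1}^\infty c_kg^k,\qquad
c_k=\frac1k\sum_{i+j+l=k-1}\binom{k+i-1}{i}\binom{k+j-1}{j}\binom kl(-a)^i(-b)^j . \tag{14}
$$

The first coefficients are

$$
c_1=1,\qquad c_2=1-a-b,\qquad c_3=(1-a-b)(1-2a-2b)-ab .
$$

Cauchy's estimate on the same circle gives $|c_k|\le4^k/(2k)$, and therefore

$$
\sum_{k\ge m}|c_k|g^k\le\frac{(4g)^m}{2m(1-4g)} .
$$

Let $\varepsilon_n$ be the sum of the first $n$ terms, with $\varepsilon_0=0$. The case $m=2$ shows that $\varepsilon\ge0.99g$ and that every $\varepsilon_n\ge0$. In particular $|v|\ge1$, so $v$ differs from $r$ and from the $z_i$, and it gives a true solution of (4).

The first three coefficients satisfy $|c_k|\le1$. This is immediate for $c_1$ and $c_2$. The coefficient $c_3$ is at least $-1/8-5/9$. It is also convex in $a$ and in $b$ separately, so its maximum is attained at a corner of their range, and that maximum is $1$.

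For $n\le2$ we use $|c_{n+1}|\le1$ and the tail bound with $m=n+2$, which contributes at most $32g^{n+2}/(1-4g)\le0.05\,g^{n+1}$. For $n\ge3$ we use the tail bound with $m=n+1$. The outcome is

$$
|\varepsilon-\varepsilon_n|\le K_n\,g^{n+1},\qquad K_0=K_1=K_2=1.05,\qquad K_n=4^n\quad(n\ge3). \tag{15}
$$

Returning to $x=s/(v-r)$, and using $\varepsilon,\varepsilon_n\ge0$ to bound the denominators, we reach our first result.

*Under (3), for every real $A$ and every $n\ge0$, the Hamiltonian has the eigenvalue $\Delta m^2_{31}+x$, with $x=s\tau/(1-r\tau+\tau^2\varepsilon)$, and*

$$
\boxed{\;x_n=\frac{s\,\tau}{1-r\tau+\tau^2\varepsilon_n},\qquad
|x-x_n|\le R_n\equiv K_n\,\frac{|s|\,|\tau|^3}{(1-r\tau)^2}\;g^{n+1}.\;} \tag{16}
$$

Since $|\tau|\le1$, there is also a bound that depends on neither the energy nor the density:

$$
R_n\le\bar R_n\equiv K_n\frac{|s|}{(1-r)^2}\left[\frac{\kappa}{2(1-|\mu|)}\right]^{n+1}. \tag{17}
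$$

The bound $R_0$ is nearly attained, because $0.99g\le\varepsilon\le1.05g$ implies $|x-x_0|\ge0.9R_0$.

To identify this eigenvalue, note that $x/\Delta\ge-r/(1+r)$, and that $x/\Delta>0$ only for $0<A/A_R\le1$. The roots of (4) interlace its poles. Hence the eigenvalue is $M_3^2$, the continuation of $\Delta m^2_{31}$, for $A/A_R\le1$, and it is the middle eigenvalue for $A/A_R>1$.

The zeroth order, $x_0=s\tau/(1-r\tau)$, solves

$$
u_3A\left[(s+rx)^2-x^2\right]=s\left(1-A/A_R\right)x\,(s+rx). \tag{18}
$$

Like the equation for the DMP eigenvalue, this is a quadratic in $x$ whose coefficients are linear in $A$. Near the vacuum $\tau=u_3A/s+O(A^2)$, so

$$
x-x_0=-\kappa\,u_3^3S_2^2\,A^5+O(A^6). \tag{19}
$$

No other formula of this type reaches this order. Suppose that $\hat x=x+O(A^5)$ solves $q_0(\hat x)=Aq_1(\hat x)$, where $q_0$ and $q_1$ have degree at most two and are not both zero. Write (18) as $Q_0(x)=AQ_1(x)$, with $Q_0(0)=0$ and $Q_0'(0)Q_1(0)\neq0$. Since $\hat x=x_0+O(A^5)$ and $x_0=u_3A+O(A^2)$, the polynomial $q_0Q_1-q_1Q_0$ vanishes to fifth order at $0$. Its degree is at most four, so it is zero, and $\hat x=x_0$ for small $A$.

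We now compare with earlier approximations. All numbers below are direct evaluations of the formulas in the text. We take $(u_1,u_2,u_3)=(0.675,0.303,0.022)$, $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=2.5\times10^{-3}$ eV$^2$, and we quote squared masses in units of $2.5\times10^{-3}$ eV$^2$. Then

$$
s=0.1485,\quad r=0.1500,\quad A_R=1.036,\quad \mu=-1.63\times10^{-3},\quad \kappa=4.615\times10^{-6}.
$$

Thus $4g<9.3\times10^{-6}$ for all $A$, and

$$
\bar R_0<5.0\times10^{-7},\qquad \bar R_1<1.2\times10^{-12},\qquad \bar R_2<2.7\times10^{-18}. \tag{20}
$$

The inverted ordering with $\Delta m^2_{32}=-2.5\times10^{-3}$ eV$^2$ has $\kappa=4.3\times10^{-6}$ and obeys the same bounds.

For unitary mixing, the DMP eigenvalue $\Delta m^2_{31}+x_D$ (equation (17) of the first paper in [9]) solves (4) with $F$ replaced by $(u_1+u_2)/(x+\Delta m^2_{ee})$. Here $\Delta m^2_{ee}=(u_1\Delta m^2_{31}+u_2\Delta m^2_{32})/(u_1+u_2)$. Subtracting the two equations, with $X=M_3^2-\Delta m^2_{31}$, gives its error $\xi=X-x_D$ exactly:

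$$
\xi\left[\frac{u_3}{Xx_D}+\sum_{i=1}^2\frac{u_i}{(X+\Delta m^2_{3i})(x_D+\Delta m^2_{3i})}\right]
=\frac{u_1u_2(\Delta m^2_{21})^2/(u_1+u_2)}{(x_D+\Delta m^2_{ee})(x_D+\Delta m^2_{31})(x_D+\Delta m^2_{32})}. \tag{21}
$$

This error is of order $A^2$ near the vacuum, whereas (19) is of order $A^5$. For $A/A_R\le1$, and to leading order in $\Delta m^2_{21}/\Delta m^2_{31}$, equation (21) gives $\xi\simeq\Delta\,g(1-r\tau)/r^2$. Consequently

$$
\frac{|x-x_0|}{|\xi|}\simeq\left|\frac x\Delta\right|^3\le\left(\frac r{1-r}\right)^3\simeq\frac1{180}.
$$

In the same range $\tau\simeq\tan(\phi-\theta_{13})$, where $\phi$ is the DMP mixing angle in matter. Since $\epsilon'=\sin(\phi-\theta_{13})\sin\theta_{12}\cos\theta_{12}\,\Delta m^2_{21}/\Delta m^2_{ee}$, we have $g\simeq\epsilon'^2\tan^2\theta_{13}$. Our expansion parameter is thus about 45 times smaller than that of [8].

Table 1 also includes the iterated schemes. With $C=\chi''/2\chi'$ evaluated at $M_3^2$, one Newton step leaves a leading error $|C|\xi^2$, and one Halley step leaves $|(C^2-1/\chi')\xi^3|$.

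**Table 1.** Error of the eigenvalue that each scheme approximates, for the normal ordering. The DMP, Newton and Halley columns are leading-order values obtained from (21). The last two columns are the bounds (16), rounded up. The energies correspond to $Y_e\rho=1.4$ g/cm$^3$.

| $A$ | $E$ (GeV) | DMP | DMP + Newton | DMP + Halley | $R_0$ | $R_1$ |
|---|---|---|---|---|---|---|
| $-0.2$ | 2.35 ($\bar\nu$) | $1\times10^{-7}$ | $3\times10^{-14}$ | $5\times10^{-21}$ | $6.8\times10^{-15}$ | $2.0\times10^{-23}$ |
| $0.05$ | 0.59 | $1\times10^{-8}$ | $3\times10^{-16}$ | $5\times10^{-24}$ | $2.1\times10^{-17}$ | $5.8\times10^{-27}$ |
| $0.2$ | 2.35 | $3\times10^{-7}$ | $2\times10^{-13}$ | $7\times10^{-20}$ | $4.9\times10^{-14}$ | $3.0\times10^{-22}$ |
| $0.5$ | 5.9 | $4\times10^{-6}$ | $4\times10^{-11}$ | $3\times10^{-16}$ | $4.1\times10^{-11}$ | $3.6\times10^{-18}$ |
| $A_R$ | 12.2 | $8\times10^{-5}$ | $3\times10^{-8}$ | $8\times10^{-12}$ | $5.0\times10^{-7}$ | $1.2\times10^{-12}$ |
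| $2$ | 23.5 | $9\times10^{-5}$ | $1\times10^{-8}$ | $1\times10^{-12}$ | $1.3\times10^{-9}$ | $4.7\times10^{-16}$ |

At the Hyper-Kamiokande and DUNE peak energies, our zeroth order is already more accurate than DMP with one Newton step. At the resonance it is not. Our first order, which only inserts $\varepsilon_1=g$, is more accurate than the Halley step in every row. Repeated Newton steps eventually overtake any geometric series, but they can equally be started from $x_0$.

## 4. Approximated probabilities

Inserting approximate masses into exact eigenvector formulas can amplify their errors when two levels are close. We avoid this by making $\lambda_0=\Delta m^2_{31}+x_n$ an exact eigenvalue of a nearby Hamiltonian. Define

$$
\delta_n=x_n-\frac{Au_3}{1-AF(x_n)},\qquad H_n=H+{\rm diag}(0,0,\delta_n). \tag{22}
$$

We check below that the denominator does not vanish. By construction $1/A=u_3/(x_n-\delta_n)+F(x_n)$, which is the secular equation of $H_n$ at $\lambda_0$.

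Let $\tilde\alpha$ and $\tilde\beta$ be the coefficients (2) with $\Delta m^2_{31}\to\Delta m^2_{31}+\delta_n$. The other two eigenvalues of $H_n$ are

$$
\lambda_\pm=\frac12\left[\tilde\alpha-\lambda_0\pm\sqrt{(\tilde\alpha-\lambda_0)(\tilde\alpha+3\lambda_0)-4\tilde\beta}\,\right].
$$

The approximated probability follows from the usual interpolation formula [4], understood as a limit if two roots coincide:

$$
P^{(n)}_{\ell\ell'}=\left|\sum_{j=0,\pm}e^{-i\lambda_jL/2E}\left(U\prod_{k\ne j}\frac{H_n-\lambda_k}{\lambda_j-\lambda_k}\,U^\dagger\right)_{\ell'\ell}\right|^2 .
$$

The three masses require two square roots for each value of $A$, as in NuFast. The expression $P^{(n)}$ is exactly (1) with a shifted $\Delta m^2_{31}$. It therefore has the correct zero-distance term, and it conserves probability when $U$ is unitary.

To bound the shift, let $v_n=1/\tau+\tau\varepsilon_n$ and

$$
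h=f(v)-f(v_n)=\tau(\varepsilon-\varepsilon_n)\left[1+\sum_i\frac{p_i}{(v-z_i)(v_n-z_i)}\right].
$$

Both $|v-z_i|$ and $|v_n-z_i|$ are at least $0.9$. By (15), $|h|\le2.235\,|\tau|K_ng^{n+1}<0.0033$.

Equation (6) gives $1/A-F(x_n)=(u_3/s)(v_n-r+h)$. Since $|v_n-r|\ge(1-r\tau)/|\tau|\ge0.7$, we have $|v_n-r+h|\ge0.995\,|v_n-r|$. Thus (22) is well defined, and

$$
|\delta_n|=\left|\frac{s\,h}{(v_n-r)(v_n-r+h)}\right|\le\frac{2.235}{0.995}\,R_n\le\frac94R_n .
$$

By Weyl's inequality, each eigenvalue of $H_n$ lies within $|\delta_n|$ of the corresponding eigenvalue of $H$.

Subtracting $\delta_n/2$ times the identity from $H_n$ changes only an overall phase, and leaves a matrix at distance $|\delta_n|/2$ from $H$ in operator norm. By Duhamel's formula, the two evolution operators then differ by at most $|\delta_n|L/4E$. For unit vectors $\zeta,\psi,\psi'$ one has

$$
\big||\zeta^\dagger\psi|^2-|\zeta^\dagger\psi'|^2\big|\le\|\psi\psi^\dagger-\psi'\psi'^\dagger\|=\sqrt{1-|\psi^\dagger\psi'|^2}\le\|\psi-\psi'\| .
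$$

We apply this to the normalized flavor states. The normalization factors $(UU^\dagger)_{\ell\ell}$ are at most $1$, so we obtain our second result.

*Under (3), for every $A$, $E$, $L$ and $n$, all three squared effective masses are correct to within $\frac94R_n$, and in every channel*

$$
\boxed{\;\big|P_{\ell\ell'}-P^{(n)}_{\ell\ell'}\big|\le\frac94\,\frac{R_nL}{4E}.\;} \tag{23}
$$

For $L=1300$ km and the parameters of table 1, the zeroth-order bound is below $2\times10^{-13}$ at 2.35 GeV. Using $|\tau|\le1/|D|$ in (16), it stays below $4\times10^{-11}$ for all $E\le5$ GeV, for neutrinos and antineutrinos. This can be compared with the error of $2\times10^{-6}$ reported in [12] for a DUNE-like setup.

The energy can be removed from the bound altogether. Put $y=A/A_R$. For $0<|y|<1$, equation (10) gives

$$
\frac1{|\tau|}-|\tau|=|D|\ge\frac{2(1-|y|)}{|y|}\ge\frac1{|y|}-|y| .
$$

Hence $|\tau|\le|y|$, which is trivially true for $|y|\ge1$ as well. It follows that $R_n\le|\tau|\bar R_n\le\bar R_n|A/A_R|$. Errors in a product of unitary operators at most add. So, for any sequence of layers with potentials $V_k$ and lengths $L_k$, each treated with its own $H_n$,

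$$
\big|P_{\ell\ell'}-P^{(n)}_{\ell\ell'}\big|\le\frac98\,\frac{\bar R_n}{|A_R|}\sum_k|V_k|L_k\qquad\text{at all energies.} \tag{24}
$$

Along the Earth's diameter the sum is about 20. For a given layered Earth model, the bound is then about $1\times10^{-5}$ at zeroth order and $3\times10^{-11}$ at first order.

Finally, the Hamiltonian (1) omits the neutral-current potential, which does not reduce to a phase when $U$ is not unitary [16]. Including it adds a term $AW$, with $W=(N_n/2N_e)(1-U^\dagger U)$. Non-standard interactions add a term of the same form. For any Hermitian $W$ we define

$$
w'_i=w_i+\frac{W_{i3}}{w_3^*}\quad(i=1,2),\qquad w'_3=w_3 .
$$

The matrix $B=ww^\dagger+W-w'w'^\dagger$ has $B_{13}=B_{23}=0$, and

$$
H+AW=\left[{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})+AB\right]+A\,w'w'^\dagger . \tag{25}
$$

A rotation in the 1–2 plane diagonalizes the bracket and restores the form (1), up to a multiple of the identity. Our proofs did not use the relation between $w$ and $U$. Therefore (16) and (23) hold at every $A$ for which the new splittings and the new vector satisfy (3). The constants (5) now depend on $A$.

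This condition covers a useful range. If $\|W\|\le\omega$, the upper block of $B$ has norm at most $\omega+2\omega/\sqrt{u_3}+\omega^2/u_3$, and $|B_{33}|\le\omega$. For $\omega=0.01$ and the parameters above, each $\Delta m^2_{3i}$ moves by at most $0.16|A|$, and $|w_1'|^2+|w_2'|^2>0.84$. Then (3) holds for all $|A|\le2.8\times10^{-3}$ eV$^2$, which includes the atmospheric resonance. For $N_n=N_e$, this admits any violation of unitarity with $\|1-U^\dagger U\|\le0.02$.

## 5. Conclusions

We have rewritten the three-neutrino eigenvalue problem in constant matter as a two-flavor equation with a correction of size $\kappa\simeq5\times10^{-6}$, without choosing a parametrization or assuming unitarity. The resulting series has explicit coefficients and converges uniformly through both resonances.

Its zeroth order is the only root of a quadratic with coefficients linear in $A$ that is exact through order $A^4$. It reduces the worst-case error of the DMP eigenvalue by more than two orders of magnitude, and the error at the DUNE peak by more than six. Every truncation gives the exact probabilities for a slightly shifted $\Delta m^2_{31}$, which leads to the bounds (23) and (24).

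These statements hold in exact arithmetic, and we make no claim about running times. For non-standard potentials they hold where (3) is satisfied by the transformed Hamiltonian (25), which need not be the case at arbitrarily high energy.
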